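\documentclass[aps,prd,onecolumn,amsmath,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\begin{document}

\title{Polarized Bremsstrahlung at EIC and EicC to All Orders in Coulomb Exchange and Soft-Photon Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the polarized Bethe--Heitler spectrum in electron--nucleus collisions at small transverse momentum imbalance $q_\perp$, beyond the double-logarithmic approximation.
At leading power the result is exact in $Z\alpha_e$, contains the complete photonic correction of order $\alpha_e$, and sums soft photons to all orders with their full dependence on azimuth, energy loss and electron mass.
All azimuthal harmonics and the linear polarization of the emitted photon follow from one closed-form kernel.
The $\cos2\phi$ asymmetry vanishes at Born level, and we give its first nonzero term for any spherical nucleus.
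It counts the nuclear photons with transverse momentum below $q_\perp$, and so measures the Bethe--Maximon Coulomb correction without an absolute normalization.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

An electron that passes a fast heavy nucleus radiates in a field that is both strong and linearly polarized \cite{LZZ}. When the scattered electron and the photon are nearly back to back, this Bethe--Heitler (BH) process probes the transverse-momentum-dependent (TMD) photon distributions of the nucleus. Sun, Zheng, Zhou and Zhou \cite{Sun} proposed to use it at the Electron-Ion Collider (EIC) and the Electron-ion collider in China (EicC) to observe the Coulomb correction \cite{BM}. Li \cite{Li} added the polarization of the emitted photon and predicted a $\cos2\phi$ modulation of a few percent. Both works combine Born coefficients with an isotropic double-logarithmic Sudakov factor.

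This leaves three gaps. First, the Coulomb phase is known to factorize from tree amplitudes \cite{Lee,KLM}, whereas one-loop corrections to the differential spectrum were computed with single-photon exchange \cite{Arbuzov}. Second, soft radiation is not isotropic, as studies of jets and lepton pairs have shown \cite{Hatta,Shao,Tong}. For lepton pairs, a Sudakov exponent with truncated angular dependence can even violate $|\langle\cos n\phi\rangle|\le1$ \cite{Zha}. Third, the two BH calculations disagree. For a real photon, Ref.~\cite{Li} finds a Born-level $\cos2\phi$ term and Ref.~\cite{Sun} has none.

We close these gaps at leading power. We show that the Coulomb phase also factorizes from the radiative corrections. We obtain the joint distribution of recoil and energy loss in closed form, for every direction of the conjugate transverse vector and without expanding in the ratio of the electron mass to $q_\perp$. We trace the Born-level term of Ref.~\cite{Li} to an unphysical polarization vector and give the one-loop term that replaces it. We then apply the result to the azimuthal asymmetries.

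Several ingredients are known. We use the exponentiation theorem for soft photons \cite{YFS}, mass factorization \cite{mass}, and the one-loop Compton amplitudes of Huang, Kroll and Morii \cite{HKM}. Treating energy loss and recoil together is the idea of joint resummation \cite{LSV}. Soft functions of massive emitters, and their common origin in a position-space correlator, are familiar from heavy-quark production \cite{CGT,LM}. A loop-induced $\cos2\phi$ term has been found for gluons in dijet production \cite{GLY}. The new results are the spectrum (\ref{main})--(\ref{E}), the asymmetry (\ref{cos2}) and the all-order harmonics (\ref{allorder}).

Section~\ref{s2} states the spectrum and its accuracy. Section~\ref{s3} gives the observables, and Sec.~\ref{s4} is a summary. The derivations are in Appendix~\ref{app}.

\section{The Bethe--Heitler spectrum in the nuclear photon field}
\label{s2}

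We consider
\begin{equation}
e(k_1)+A\longrightarrow e(p_1)+\gamma(p_2)+A+\text{unobserved photons}
\end{equation}
with an unpolarized electron of mass $m$. The momentum $p_1$ is that of the electron alone, without nearby photons. The nucleus is a classical spherical source of radius $R_A$ and form factor $F$. It moves in the plus direction with momentum $P_N^+$ per nucleon, and $s=2k_1^-P_N^+$. We define
\begin{equation}
\bm q_\perp=\bm p_{1\perp}+\bm p_{2\perp},\quad
\bm P_\perp=\frac{\bm p_{1\perp}-\bm p_{2\perp}}2,\quad
z=\frac{p_2^-}{p_1^-+p_2^-},\quad
\omega=1-\frac{p_1^-+p_2^-}{k_1^-},
\end{equation}
and
\begin{equation}
\bar z=1-z,\quad Q^2=\frac{P_\perp^2}{\bar z},\quad
x=\frac{P_\perp^2}{z\bar z(1-\omega)s},\quad \kappa=xM_p,\quad a=\frac{\alpha_e}{\pi}.
\end{equation}
The energy loss $\omega$ is measured in each event. The azimuths $\phi$, $\phi_k$ and $\phi_r$ of $\bm q_\perp$, $\bm k_\perp$ and $\bm r$ are counted from $\bm P_\perp$. We take $z$ and $\bar z$ of order one and $\kappa R_A\lesssim1$, and work at leading power in
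\begin{equation}
\epsilon=\max(q_\perp,\,m,\,1/R_A)/P_\perp .
\end{equation}

The Coulomb phase and the field strength at impact parameter $\bm b$ are \cite{Sun}
\begin{equation}
\mathcal V(b)=\frac{Z\alpha_e}{\pi}\int d^2l\,e^{i\bm l\cdot\bm b}\frac{F(l^2)}{l^2+\delta^2},\qquad
\mathcal F^i(\bm b)=\frac{Ze}{4\pi^2}\int d^2l\,e^{i\bm l\cdot\bm b}\,\frac{il^iF(l^2+\kappa^2)}{l^2+\kappa^2},
\end{equation}
where the regulator $\delta\to0$ affects only an overall phase. The nucleus enters through
\begin{equation}
\mathcal A^i(\bm k_\perp)=\int d^2b\,e^{-i\bm k_\perp\cdot\bm b}e^{i\mathcal V(b)}\mathcal F^i(\bm b),\qquad
\frac{\mathcal A^i\mathcal A^{j*}}{4\pi^3}=\frac{k_\perp^ik_\perp^j}{k_\perp^2}\,\Phi(k_\perp).
\label{A}
\end{equation}
The second equation holds because axial symmetry makes $\mathcal A^i$ parallel to $k_\perp^i$. Thus $\Phi=xf_1^\gamma=xh_1^{\perp\gamma}$ is the Coulomb-corrected photon TMD of Ref.~\cite{Sun}.

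Unlike Ref.~\cite{Li}, we attach no TMD to the emitted photon. In a classical background the two-point function is the vacuum propagator plus a product of classical fields. The field of a uniformly moving nucleus has only spacelike Fourier components, so it does not populate the mode of a real photon.

We describe the linear polarization of that photon by $\Pi=|\Pi|e^{2i\psi}$. Here $|\Pi|$ is the degree of polarization and $\psi$ is its angle to the scattering plane, counted about the photon momentum. Our main result is
\begin{equation}
\begin{aligned}
\frac{d\sigma}{d\omega\,dz\,d^2P_\perp d^2q_\perp}&=\frac{2\alpha_e^2z}{P_\perp^4}\left[H_1W_0+H_2\,\mathrm{Re}\,W_2\right],\\
\Pi\,\frac{d\sigma}{d\omega\,dz\,d^2P_\perp d^2q_\perp}&=\frac{2\alpha_e^2z}{P_\perp^4}\left[H_3W_0+H_4W_2\right],
\end{aligned}
\label{main}
\end{equation}
where
\begin{equation}
W_j=\int\frac{d^2r}{(2\pi)^2}e^{i\bm q_\perp\cdot\bm r}\,\mathcal S(\omega,\bm r)
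\int d^2k_\perp e^{-i\bm k_\perp\cdot\bm r}e^{ij\phi_k}\Phi(k_\perp).
\label{W}
\end{equation}
The photon rapidity may be used in place of $z$, with $|dy_\gamma|=dz/z$. The hard coefficients are
\begin{equation}
\begin{gathered}
H_1=1+\bar z^2+\frac a2\left(b_++\bar z^2b_-\right),\qquad
H_2=H_3=\frac a2(2-z)^2,\\
H_4=2\bar z\left[1+\frac a4(b_++b_-)\right],
\end{gathered}
\label{H}
\end{equation}
with
\begin{equation}
\begin{aligned}
b_+&=1-(1+2z)\ln\frac z{\bar z}+\ln^2z+z^2\left(\ln^2\frac z{\bar z}+\pi^2\right),\\
b_-&=1+\pi^2+\frac{3z-1}{\bar z}\ln z+\ln^2\frac z{\bar z}+\frac{z^2}{\bar z^2}\ln^2z .
\end{aligned}
\label{b}
\end{equation}
The kernel is given by its Laplace transform $\tilde{\mathcal S}=\int_0^\infty d\omega\,e^{-N\omega}\mathcal S$,
\begin{equation}
\tilde{\mathcal S}(N,\bm r)=e^{aE}\left\{1+a\int_0^1d\omega\,e^{-N\omega}\left[\omega mrK_1(\omega mr)-(2-\omega)K_0(\omega mr)\right]\right\},
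\label{S}
\end{equation}
\begin{equation}
E=(L-1)\ln\frac{\mu_r^2}{m^2}-\frac{L^2}2+\frac{3L}2-2-\frac{\pi^2}6
+\sum_{i=0,1}\left(\theta_i\coth\theta_i-\theta_i^2\right)-\mathrm{Li}_2(1-v).
\label{E}
\end{equation}
Here $L=\ln(Q^2/m^2)$, $\mu_r=2e^{-\gamma_E}/r$, $\theta_i=\operatorname{arccosh}c_i$ on the principal branch, and
\begin{equation}
c_0=\frac N{mr},\qquad c_1=\frac{\bar zN-i\bm P_\perp\cdot\bm r}{mr},\qquad v=\frac{4m^2c_0c_1}{Q^2}.
\label{c}
\end{equation}
The exponent $aE$ is the photonic part of Schwinger's correction to potential scattering \cite{Schwinger}, with energy resolution $\mu_r/2$, continued to the complex electron energies $mc_0$ and $mc_1$.

Equation~(\ref{main}) is exact in $Z\alpha_e$ and contains every photonic correction of relative order $\alpha_e$. From order $\alpha_e^2$ on, it omits three kinds of photonic terms:
\begin{enumerate}
\item a common factor independent of $N$ and $\bm r$, which cancels in all ratios;
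\item corrections to the $H_i$, which depend on $z$ only and contain no large logarithm;
\item further corrections from hard emission along the beam, which vanish as $1/N$ up to logarithms.
\end{enumerate}
For $N\gg1$ the shapes of $W_0$ and $W_2$ are therefore determined to all orders in $\alpha_e$. Closed electron loops, real pairs and radiation by the nucleus are not included, although the vacuum polarization of the nuclear field can be absorbed in $F$.

The earlier Sudakov factor is a special case. For $mr\ll1$ and $N\sim1$, the double logarithms in Eq.~(\ref{E}) are
\begin{equation}
aE\simeq
\begin{cases}
-\dfrac{\alpha_e}{2\pi}\ln^2\dfrac{Q^2}{\mu_r^2},&\bm P_\perp\cdot\bm r=0,\\[3mm]
-\dfrac{\alpha_e}{4\pi}\ln^2\dfrac{Q^2}{\mu_r^2}-\dfrac{\alpha_e}{2\pi}\ln\dfrac{Q^2}{m^2}\ln\dfrac{Q^2}{\mu_r^2},&|\cos\phi_r|\sim1 .
\end{cases}
\end{equation}
The first line is the exponent used in Refs.~\cite{Sun,Li}. It governs the acoplanarity. The $q_\perp$ distribution is governed by the second line, so it changes already at double-logarithmic accuracy. The same distinction arises for lepton pairs, where the two cases were treated by separate factorization formulas \cite{Shao}. Equation~(\ref{E}) covers both cases and the transition between them.

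\section{Observables}
\label{s3}

We integrate over $\omega$ with the weight $e^{-N\omega}$, which acts as a smooth cut on the missing energy. At fixed $z$, $P_\perp$ and $q_\perp$ we define
\begin{equation}
\langle\cos n\phi\rangle=\frac{\int d\sigma\,e^{-N\omega}\cos n\phi}{\int d\sigma\,e^{-N\omega}},
\end{equation}
and assume $1\lesssim N\ll1/\epsilon$. The soft factor is the transform of a positive measure, Eq.~(\ref{poisson}). For $N\gg1$ we thus have $W_0\ge|W_2|$, so that the cross section is positive and $|\langle\cos n\phi\rangle|\le1$, up to power corrections.

Let $\tilde\Phi(r)=\int d^2k_\perp e^{-i\bm k_\perp\cdot\bm r}\Phi$. To first order in $\alpha_e$, for $n\ge1$,
\begin{equation}
\langle\cos n\phi\rangle=\frac{(-1)^na}{n\,\Phi(q_\perp)}\left(\ln\frac{P_\perp^2}{m^2}-1-s_n\right)\int_0^\infty\frac{r\,dr}{2\pi}J_n(q_\perp r)\tilde\Phi(r)
+\delta_{n2}\,\frac{a(2-z)^2}{4(1+\bar z^2)},
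\label{cosn}
\end{equation}
where $s_n=\Psi(n/2)+\Psi(1+n/2)+2\gamma_E$ and $\Psi$ is the digamma function. For $n=1,\dots,4$ the constants $-s_n$ are $4\ln2-2$, $-1$, $4\ln2-14/3$ and $-5/2$. They agree with those obtained for narrow jets by a momentum-space calculation \cite{Hatta}.

For $n=2$, the identity $J_2(y)=2J_1(y)/y-J_0(y)$ gives
\begin{equation}
\langle\cos2\phi\rangle=\frac{\alpha_e}{2\pi}\left\{\left(\ln\frac{P_\perp^2}{m^2}-2\right)
\left[\frac{\int_{k_\perp<q_\perp}d^2k_\perp\,\Phi(k_\perp)}{\pi q_\perp^2\,\Phi(q_\perp)}-1\right]
+\frac{(2-z)^2}{2(1+\bar z^2)}\right\}.
\label{cos2}
\end{equation}
This holds for any spherical charge distribution and any $Z\alpha_e$. The last term comes from the linear polarization of the nuclear photons. The first comes from recoil, and it counts all photons with $k_\perp<q_\perp$, including those whose momenta are too small to be resolved. Where $\Phi(q_\perp)$ is so small that radiation dominates the rate, the ratio must be formed from Eq.~(\ref{main}) without expansion.

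The nuclear input is explicit in the range $\kappa\ll q_\perp\ll1/R_A$, where the nucleus acts as a point charge. In that case $\Phi\to Z^2\alpha_e/(\pi^2k_\perp^2)$ for $k_\perp\gg\kappa$, and \cite{Lee,Sun}
\begin{equation}
\int d^2k_\perp\left[\Phi-\frac{Z^2\alpha_e}{\pi^2}\frac{k_\perp^2}{(k_\perp^2+\kappa^2)^2}\right]=-\frac{2Z^2\alpha_e}{\pi}f_{\rm BM},\qquad
f_{\rm BM}=\mathrm{Re}\,\Psi(1+iZ\alpha_e)+\gamma_E .
\label{BMsum}
\end{equation}
With
\begin{equation}
L_Z=\ln\frac{q_\perp^2}{\kappa^2}-1-2f_{\rm BM},
\end{equation}
Eq.~(\ref{cosn}) becomes
\begin{equation}
\langle\cos n\phi\rangle=(-1)^n\frac{\alpha_e}{2\pi}\left(\ln\frac{P_\perp^2}{m^2}-1-s_n\right)(L_Z-s_n)
+\delta_{n2}\,\frac{\alpha_e}{4\pi}\frac{(2-z)^2}{1+\bar z^2}.
\label{window}
\end{equation}
The nonradiative cross section has no Coulomb correction in this range. The asymmetries contain the Bethe--Maximon function $f_{\rm BM}$ in their leading term.

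In the same range, for $N\gg1$ and $m\ll Nq_\perp$, the Fourier transforms can be done to all orders. Define $\bar N=Ne^{\gamma_E}$,
\begin{equation}
\beta=a\left(\ln\frac{Q^4}{m^2\bar N^2q_\perp^2}-1\right),\qquad
\eta=a\left(\ln\frac{P_\perp^2}{m^2}-1\right),
\end{equation}
\begin{equation}
d_n(\beta)=\frac{\Gamma\left(1+\frac{n-\beta}2\right)}{\Gamma\left(\frac{n+\beta}2\right)},\qquad
G_{n,n'}=e^{-a(\partial_\beta^2+\partial_\eta^2)}\,\frac{e^{-\gamma_E\beta}\,d_n(\beta)}{\Gamma(\eta)\,d_{n'}(\eta)} .
\end{equation}
The operator $e^{-a\partial_\beta^2}$ means averaging over $\beta\to\beta+i\tau$ with the weight $e^{-\tau^2/4a}/\sqrt{4\pi a}$, and likewise for $\eta$. The weighted distributions are
\begin{equation}
\begin{pmatrix}\tilde W_0\\ \tilde W_2\end{pmatrix}
=\frac{Z^2\alpha_e\,e^{aE_*}}{2\pi^2q_\perp^2}\sum_{n=-\infty}^{\infty}(-1)^ne^{in\phi}
\begin{pmatrix}(L_Z+2\partial_\beta)\,G_{n,n}\\ G_{n,n-2}\end{pmatrix}.
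\label{allorder}
\end{equation}
Here $E_*$ is Eq.~(\ref{E}) at $\mu_r=q_\perp$, $\theta_0=\ln(\bar Nq_\perp/m)$, $\theta_1=\ln(P_\perp/m)$ and $v=0$. It cancels in ratios. Inserted in Eq.~(\ref{main}), this gives every harmonic of the rate and of the polarization. For $a\to0$ only $2\partial_\beta G_{0,0}=G_{2,0}=2$ survive, and we recover the Born value $\Pi=2\bar ze^{2i\phi}/(1+\bar z^2)$.

As an example, take lead at the EIC with beam energies of $18$ GeV and $100$ GeV per nucleon, $P_\perp=1.75$ GeV and $z=1/2$. Then $\kappa=1.6$ MeV, $\ln(P_\perp^2/m^2)=16.3$ and $f_{\rm BM}=0.33$. At $q_\perp=15$ MeV, Eq.~(\ref{window}) gives $\langle\cos2\phi\rangle\approx+3.1\%$, against $+4.2\%$ without the Coulomb correction. The polarization of the nuclear photons contributes $0.1$ percentage points. The sign is opposite to that found in Ref.~\cite{Li}. These numbers are only indicative, since $q_\perp R_A\approx0.5$. At EicC, $\kappa$ is larger and the point-charge range is too narrow, so Eqs.~(\ref{main}) and (\ref{cos2}) should be used with the full form factor. Corrections in $q_\perp/P_\perp$ are also larger there.

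\section{Summary and Outlook}
\label{s4}

We have obtained the leading-power BH spectrum, including the linear polarization of the emitted photon, to all orders in Coulomb exchange and soft-photon emission and with the complete photonic correction of order $\alpha_e$. The nucleus enters through one Coulomb-corrected TMD, and the radiation through the kernel (\ref{S}).

The $\cos2\phi$ asymmetry starts at order $\alpha_e$. The polarization of the nuclear field contributes about one part in a thousand, and the percent-level effect is due to recoil. The recoil term gives access to the Coulomb correction at transverse momenta well above the scale $xM_p$ at which that correction arises.

A comparison with data will also need pair emission, power corrections and the detector response. The method used for the soft factor applies to any pair of charged particles, and could be carried over to lepton pairs in ultraperipheral collisions.

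\appendix

\section{Derivation of the Spectrum}
\label{app}

\subsection*{1 Factorization of the Coulomb Phase}

We use $y^-$ as the light-front time of the electron \cite{BKS}, in the background $A^+(y^-,\bm y_\perp)$. The hard splitting lasts a time $t_h=1/(xP_N^+)\sim k_1^-/P_\perp^2$. At impact parameter $b$ the field strength is a pulse of duration $\kappa\max(b,R_A)\,t_h$. It has to supply the momentum $xP_N^+$, so only $b\lesssim1/\kappa$ contributes, and the pulse lasts at most a time of order $t_h$.

Unobserved photons with transverse momenta of order $P_\perp$ feed the small-$q_\perp$ region only through a power-suppressed part of phase space. The remaining real photons, and the virtual photons that are soft or collinear to either electron, have energy denominators of order $\epsilon/t_h$ or smaller. We call them slow, and choose a time $t_0$ with $t_h\ll t_0\ll t_h/\epsilon$.

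The gauge function $\int_{-\infty}^{y^-}dz^-A^+$ removes $A^+$ and produces a transverse potential $A'_i$. This potential vanishes before the pulse and is a pure gauge after it. Undoing the transformation at $y^-=t_0$ gives
\begin{equation}
S=U(\infty,t_0)\,\exp\left[i\int d^2y_\perp\,\mathcal V(y_\perp)\,\hat n(\bm y_\perp)\right]U_{A'}(t_0,-t_0)\,U(-t_0,-\infty).
\end{equation}
Here $U$ is the full QED evolution without the background, $U_{A'}$ is the evolution in $A'_i$, and $\hat n$ is the transverse density of electrons minus positrons.

Between $-t_0$ and $t_0$ the slow photons are frozen. Being neutral, they feel neither $A'_i$ nor the phase. The electron and its hard fluctuations stay within a distance $P_\perp t_0/k_1^-\ll1/(\epsilon P_\perp)$ of a point $\bm b$, and we expand the background about that point. Their total charge is that of one electron, so the phase operator becomes
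\begin{equation}
e^{i\mathcal V(b)}\left[1+i\,\partial_i\mathcal V(b)\int d^2y_\perp\,(y_\perp-b)^i\,\hat n(\bm y_\perp)+\cdots\right].
\end{equation}
Both $eA'_i$ and $\partial_i\mathcal V$ are at most of order $Z\alpha_e/\max(b,R_A)\lesssim\epsilon P_\perp$. Each insertion of them on a hard line, and each further gradient, therefore costs a power of $\epsilon$.

The term without insertions cannot transfer plus momentum and does not contribute. The terms with one insertion are, apart from $e^{i\mathcal V(b)}$, the one-photon-exchange amplitude written in this gauge. At leading power that amplitude is $\mathcal F^i(\bm b)$ times an operator $\mathcal O^i(\bm b)$ which does not depend on the background. Hence
\begin{equation}
\langle f|S|k_1\rangle\propto\int d^2b\,e^{i\mathcal V(b)}\mathcal F^i(\bm b)\,\langle f|\mathcal O^i(\bm b)|k_1\rangle
=\mathcal A^i(\bm k_\perp)\,\mathcal M^i_f .
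\label{fact}
\end{equation}
The last step uses translation invariance, with $\bm k_\perp=\bm q_\perp+\sum\bm\ell_\perp$ and the sum running over unobserved photons. Comparison at first order in $Z$ identifies $\mathcal M_f^i$ as the Compton amplitude for an incoming photon of polarization $i$, including its loops and extra emissions.

The argument assumes that the slow spectators are neutral. Without closed loops, charged spectators occur only if the electron line turns back in time and forms a collinear $e^+e^-$ pair that annihilates after the pulse. This first affects the cross section at relative order $\alpha_e^2$. It requires soft fermions when $\omega\to0$ and is then power suppressed, so it belongs to the third class of omitted terms in Sec.~\ref{s2}.

\subsection*{2 The Polarization Density Matrix at One Loop}

The Compton invariants obey $\hat t=-z\hat s=-Q^2$ and $\hat u=-\bar z\hat s$. Without closed loops, an amplitude with $m\ll Q$ equals the massless one times a universal factor for each external electron \cite{mass}. Its ratio to the Dirac form factor $F_D(Q^2)$ is then infrared finite and can be computed at $m=0$.

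We take the massless amplitudes from Eqs.~(4), (6) and (9) of Ref.~\cite{HKM}, with $C_F\alpha_s\to\alpha_e$. In units of $e^2$, the Born amplitudes are $2/\sqrt{\bar z}$ and $2\sqrt{\bar z}$ for equal and opposite signs of the electron and photon helicities. Their real parts are multiplied at one loop by
\begin{equation}
1+\frac a4\left(C_{IR}+\frac{\pi^2}3-8+b_\pm\right),
\end{equation}
where $C_{IR}$ contains the poles and $b_\pm$ is given in Eq.~(\ref{b}). The massless form factor in the same scheme is this expression without $b_\pm$. The amplitude that flips the photon helicity has modulus $a(2-z)/(2\sqrt{\bar z})$. Its sign favors polarization in the scattering plane, see Eq.~(34) of Ref.~\cite{HKM}.

For each photon we use the basis $(\bm n\times\hat{\bm k},\bm n)$, where $\hat{\bm k}$ is its direction and $\bm n$ is normal to the scattering plane. Photon helicity is then the Pauli matrix $\sigma_2$. For electron helicity $h/2$ the amplitude is $2e^2F_DT/\sqrt{\bar z}$ up to a phase, with
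\begin{equation}
T=\frac{T_++T_-}2+h\,\frac{T_+-T_-}2\,\sigma_2+\frac a4(2-z)\,\sigma_3,
\end{equation}
where $T_+=1+ab_+/4$ and $T_-=\bar z(1+ab_-/4)$. We have dropped the imaginary parts, which do not contribute at this order for an unpolarized beam. By Eq.~(\ref{A}), the incoming density matrix is
\begin{equation}
\varrho=\frac\Phi2\left(1+\sigma_3\cos2\phi_k+\sigma_1\sin2\phi_k\right).
\end{equation}
Averaging over $h$ and keeping terms through order $a$, we find
\begin{equation}
\begin{aligned}
2\,\mathrm{Tr}\,[T\varrho T^\dagger]&=\Phi\left[T_+^2+T_-^2+\frac a2(2-z)^2\cos2\phi_k\right],\\
2\,\mathrm{Tr}\,[(\sigma_3+i\sigma_1)T\varrho T^\dagger]&=\Phi\left[\frac a2(2-z)^2+2T_+T_-e^{2i\phi_k}\right].
\end{aligned}
\end{equation}
These are the coefficients (\ref{H}). The prefactor in Eq.~(\ref{main}) follows from $d\hat\sigma/dz=2\pi\alpha_e^2(1+\bar z^2)/(\bar z\hat s)$ and $dx/x=d^2P_\perp/(\pi P_\perp^2)$.

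We can now locate the difference from Ref.~\cite{Li}. The tensors used there assign to the outgoing photon the in-plane vector $\bm P_\perp/P_\perp$, which is transverse to the beam but not orthogonal to $p_2$. Let $k_2$ be the incoming photon momentum and $X=\bar u(p_1)\slashed k_2u(k_1)$. With that vector at both vertices, and $p_1=\bar zk_1+zk_2+P_\perp$, the two Born graphs give
\begin{equation}
\frac X{\hat s}+\frac{(2z-1)X}{\hat u}=\frac{(2-3z)X}{\bar z\hat s}.
\end{equation}
Physical vectors give $2-z$ in place of $2-3z$, and the other entries of $T$ are unchanged. With this replacement the traces with $1$ and $\sigma_3$ yield
\begin{equation}
3z^2-4z+2,\qquad 2z(z-1)\cos2\phi_k,\qquad 2z(z-1),\qquad 2\bar z^2\cos2\phi_k .
\end{equation}
Up to the common factor $2z^2/P_\perp^4$, these are the four coefficients of Ref.~\cite{Li}.

\subsection*{3 The Radiation Kernel}

By the exponentiation theorem \cite{YFS}, soft photons are emitted independently with the nonnegative density
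\begin{equation}
dn=-\frac{e^2\,d^3\ell}{(2\pi)^32\ell^0}\left(\frac{u_1}{u_1\cdot\ell}-\frac{u_0}{u_0\cdot\ell}\right)^2,\qquad u_0=\frac{k_1}m,\quad u_1=\frac{p_1}m .
\end{equation}
The factor $|F_D|^2$ is the exponential of its one-loop term, times an infrared-finite factor $1+O(\alpha_e^2)$. With a photon mass $\lambda$, the one-loop term is \cite{Schwinger}
\begin{equation}
\delta_V=a\left[-(L-1)\ln\frac{m^2}{\lambda^2}-\frac{L^2}2+\frac{3L}2-2+\frac{\pi^2}6\right].
\end{equation}
The Laplace transform in $\omega$ and the Fourier transform in $\bm q_\perp$ give each photon the weight $e^{-N\ell^-/k_1^-+i\bm\ell_\perp\cdot\bm r}=e^{-\ell\cdot Y}$, where $Y^+=N/k_1^-$, $Y^-=0$ and $\bm Y_\perp=i\bm r$. Summing over the number of photons,
\begin{equation}
e^{aE}=e^{\delta_V}\sum_{j\ge0}\frac{R^j}{j!},\qquad R=\int dn\,e^{-\ell\cdot Y}.
\label{poisson}
\end{equation}
Although $Y$ is complex, $Y^2=r^2$ is positive, and $u_i\cdot Y/r=c_i$ as given in Eq.~(\ref{c}).

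We first take $Y$ real and timelike, with $Y^2=r^2$. In its rest frame the weight $e^{-r\ell^0}$ is equivalent to the cut $\ell^0<\mu_r/2$, because the spectrum is $d\ell^0/\ell^0$. For a unit timelike vector $u$, the standard soft integral is
\begin{equation}
\int\frac{e^2\,d^3\ell}{(2\pi)^32\ell^0}\frac{e^{-\ell\cdot Y}}{(u\cdot\ell)^2}=a\left[\ln\frac{\mu_r}\lambda-g\!\left(\frac{u\cdot Y}r\right)\right],\qquad
g(c)=\int_0^\infty\frac{c\,dy}{c+\cosh y},
\end{equation}
where $g(\cosh\theta)=\theta\coth\theta$. For the interference term, put $\cosh\chi=u_0\cdot u_1$ and use
\begin{equation}
\frac{u_0\cdot u_1}{(u_0\cdot\ell)(u_1\cdot\ell)}=\coth\chi\int_0^\chi\frac{d\tau}{[u(\tau)\cdot\ell]^2},\qquad
u(\tau)=\frac{u_0\sinh(\chi-\tau)+u_1\sinh\tau}{\sinh\chi}.
\end{equation}
Since $u(\tau)^2=1$, this gives
\begin{equation}
\begin{gathered}
R=a\left[(\chi\coth\chi-1)\ln\frac{\mu_r^2}{\lambda^2}+g(c_0)+g(c_1)-J\right],\\
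J=2\coth\chi\int_0^\chi d\tau\,g\!\left(\frac{u(\tau)\cdot Y}r\right).
\end{gathered}
\label{R}
\end{equation}
The integral $R$ is analytic while $\mathrm{Re}\,Y$ is in the forward cone. We reach the physical $Y$ by turning on $\bm Y_\perp=i\bm r$ at $Y^->0$ and then letting $Y^-\to0$. Along this path $Y^2>0$, and the arguments of $g$ stay in the right half plane, where $g$ is analytic. Equation~(\ref{R}) therefore holds for the physical $Y$.

For $Q\gg m$ we have $\chi=L$. The argument of $g$ in $J$ is $A+B$, with $A=c_0e^{-\tau}$, $B=c_1e^{\tau-\chi}$ and $4AB=v$. We add and subtract $g(A)+g(B)$. Up to terms of order $|c_i|m^2/Q^2$,
\begin{equation}
J=2\sum_i\int_0^{c_i}\frac{dc}c\,g(c)+j(v),\qquad
j(v)=2\int_{-\infty}^\infty d\tau\,[g(A+B)-g(A)-g(B)].
\end{equation}
Because $g\,dc/c=\theta\,d\theta$, the sum equals $\theta_0^2+\theta_1^2+\pi^2/2$. To find $j$, shift $\tau$ so that $A,B=\frac12\sqrt v\,e^{\mp\tau}$ and take a Mellin transform. For $-1<\nu<0$, with $\mathrm B$ the beta function,
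\begin{equation}
\begin{gathered}
\int_0^\infty dc\,c^{\nu-1}g(c)=-\frac{\pi\,\mathrm B(-\frac\nu2,\frac12)}{2\sin\pi\nu},\\
\int_{-\infty}^\infty d\tau\left[(\cosh\tau)^{-\nu}-2^{\nu+1}\cosh\nu\tau\right]=\mathrm B(\tfrac\nu2,\tfrac12).
\end{gathered}
\end{equation}
The transform of $j$ is four times their product,
\begin{equation}
\int_0^\infty dv\,v^{\nu/2-1}j(v)=\frac{2\pi^2}{\nu\sin^2(\pi\nu/2)} .
\end{equation}
Inverting it gives $j'(v)=\ln v/(1-v)$ with $j(0)=0$, so $j=\mathrm{Li}_2(1-v)-\pi^2/6$. The photon mass cancels in $\delta_V+R$, and Eq.~(\ref{E}) follows.

It remains to add collinear photons that are not soft. Along the outgoing electron they give $q_\perp\sim P_\perp$ and do not contribute. Along the beam their density is \cite{BFK}
\begin{equation}
dn_c=\frac{\alpha_e}{2\pi^2}\,d\omega\,d^2\ell_\perp\left[\frac{1+(1-\omega)^2}{\omega D}-\frac{2\omega(1-\omega)m^2}{D^2}\right],\qquad D=\ell_\perp^2+\omega^2m^2 .
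\end{equation}
The soft part of the bracket, $2/(\omega D)-2\omega m^2/D^2$, is already in $R$. The remainder is $-(2-\omega)/D+2\omega^2m^2/D^2$. Its Fourier transform is the Bessel term in Eq.~(\ref{S}). Together with Eq.~(\ref{fact}) and the traces above, this establishes Eq.~(\ref{main}).

\subsection*{4 Azimuthal Harmonics}

For $N\epsilon\ll1$ we may set $v=0$ and
\begin{equation}
\theta_1=\ln\frac{P_\perp}m+\rho,\qquad \rho=\ln(-2i\cos\phi_r).
\end{equation}
This fails only in a range of $\phi_r$ of power-suppressed width. The angular dependence of the kernel is then $e^{-\eta\rho-a\rho^2}$.

We write $-2i\cos\phi_r=(1-ie^{i\phi_r})(1-ie^{-i\phi_r})$ and expand both factors of $e^{-\eta\rho}$. For $n\ge0$ the $n$th Fourier coefficient is $i^n\frac{(\eta)_n}{n!}\,{}_2F_1(\eta+n,\eta;n+1;-1)$. Kummer's theorem gives
\begin{equation}
e^{-\eta\rho}=\sum_{n=-\infty}^\infty\frac{i^ne^{in\phi_r}}{2\Gamma(\eta)\,d_n(\eta)},\qquad \mathrm{Re}\,\eta<1,
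\label{fourier}
\end{equation}
where negative $n$ are covered by $d_{-n}=(-1)^nd_n$. For $n\ge1$,
\begin{equation}
\frac1{2\Gamma(\eta)\,d_n(\eta)}=\frac\eta n\left(1+\frac{\eta s_n}2+\cdots\right).
\end{equation}
The $n$th coefficients of $\rho$ and $\rho^2$ are thus $-i^n/n$ and $i^ns_n/n$. The integral over $\phi_r$ in Eq.~(\ref{W}) turns $e^{in\phi_r}$ into $2\pi i^nJ_n(q_\perp r)e^{in\phi}$. Adding the $H_2$ term gives Eq.~(\ref{cosn}).

For $R_A\ll r\ll1/\kappa$, put $t=\ln(\mu_r/q_\perp)$. Without the Coulomb phase,
\begin{equation}
\tilde\Phi=\frac{Z^2\alpha_e}\pi\left[2K_0(\kappa r)-\kappa rK_1(\kappa r)\right]\simeq\frac{Z^2\alpha_e}\pi\left(\ln\frac{\mu_r^2}{\kappa^2}-1\right).
\end{equation}
The point-charge Coulomb correction is concentrated at $k_\perp\sim\kappa\ll1/r$, so it adds the constant (\ref{BMsum}). For $j=2$ only the $1/k_\perp^2$ tail contributes, and $\int_0^\infty J_2(y)\,dy/y=1/2$. The $k_\perp$ integrals in Eq.~(\ref{W}) are therefore
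\begin{equation}
\frac{Z^2\alpha_e}\pi(L_Z+2t)\quad(j=0),\qquad -\frac{Z^2\alpha_e}\pi e^{2i\phi_r}\quad(j=2).
\end{equation}
For $N\gg1$ and $mr\ll N$ we have $\theta_0=\ln(\bar Nq_\perp/m)+t$, and
\begin{equation}
\tilde{\mathcal S}=e^{aE_*}e^{\beta t-\eta\rho-a(t^2+\rho^2)}=e^{aE_*}\,e^{-a(\partial_\beta^2+\partial_\eta^2)}e^{\beta t-\eta\rho}.
\end{equation}
The radial integral, understood as an Abel limit, is
\begin{equation}
\int_0^\infty r\,dr\,J_n(q_\perp r)\,e^{\beta t}=\frac2{q_\perp^2}\,e^{-\gamma_E\beta}d_n(\beta).
\end{equation}
We combine it with Eq.~(\ref{fourier}). The factor $t$ becomes $\partial_\beta$, and the factor $-e^{2i\phi_r}$ replaces $d_n(\eta)$ by $d_{n-2}(\eta)$. This yields Eq.~(\ref{allorder}), whose expansion to first order in $a$ reproduces Eq.~(\ref{window}).

\begin{thebibliography}{99}
\bibitem{LZZ} C.~Li, J.~Zhou and Y.-J.~Zhou, Phys. Lett. B \textbf{795}, 576 (2019).
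\bibitem{Sun} Z.-H.~Sun, D.-X.~Zheng, J.~Zhou and Y.-J.~Zhou, \emph{Studying Coulomb correction at EIC and EicC}, arXiv:2002.07373.
\bibitem{BM} H.~A.~Bethe and L.~C.~Maximon, Phys. Rev. \textbf{93}, 768 (1954); H.~Olsen and L.~C.~Maximon, Phys. Rev. \textbf{114}, 887 (1959).
\bibitem{Li} C.~Li, \emph{Studying Bremsstrahlung in Polarized Background Field at EIC and EicC}, arXiv:2503.04198.
\bibitem{Lee} R.~N.~Lee, A.~I.~Milstein, V.~M.~Strakhovenko and O.~Y.~Schwarz, J. Exp. Theor. Phys. \textbf{100}, 1 (2005), arXiv:hep-ph/0404224.
\bibitem{KLM} P.~A.~Krachkov, R.~N.~Lee and A.~I.~Milstein, \emph{Double bremsstrahlung from high-energy electron in the atomic field}, arXiv:1504.00765.
\bibitem{Arbuzov} A.~B.~Arbuzov, \emph{Radiative corrections to high energy lepton bremsstrahlung on heavy nuclei}, arXiv:0710.3639.
\bibitem{Hatta} Y.~Hatta, B.-W.~Xiao, F.~Yuan and J.~Zhou, \emph{Azimuthal angular asymmetry of soft gluon radiation in jet production}, arXiv:2106.05307.
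\bibitem{Shao} D.~Y.~Shao, C.~Zhang, J.~Zhou and Y.-J.~Zhou, \emph{Lepton pair production in UPCs: towards the precision test of the resummation formalism}, arXiv:2306.02337.
\bibitem{Tong} X.-B.~Tong, B.-W.~Xiao and Y.-Y.~Zhang, \emph{Harmonics of lepton-jet correlations in inclusive and diffractive scatterings}, arXiv:2310.20662.
\bibitem{Zha} X.~Li, Z.~Tang, X.~Wu and W.~Zha, \emph{Soft-photon recoil and Coulomb corrections in lepton-pair production in ultraperipheral heavy-ion collisions}, arXiv:2612.15293.
\bibitem{YFS} D.~R.~Yennie, S.~C.~Frautschi and H.~Suura, Ann. Phys. \textbf{13}, 379 (1961); G.~Grammer and D.~R.~Yennie, Phys. Rev. D \textbf{8}, 4332 (1973).
\bibitem{mass} A.~Mitov and S.~Moch, JHEP \textbf{05} (2007) 001; T.~Becher and K.~Melnikov, JHEP \textbf{06} (2007) 084.
\bibitem{HKM} H.~W.~Huang, P.~Kroll and T.~Morii, Eur. Phys. J. C \textbf{23}, 301 (2002), arXiv:hep-ph/0110208.
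\bibitem{LSV} E.~Laenen, G.~Sterman and W.~Vogelsang, Phys. Rev. D \textbf{63}, 114018 (2001).
\bibitem{CGT} S.~Catani, M.~Grazzini and A.~Torre, Nucl. Phys. B \textbf{890}, 518 (2014).
\bibitem{LM} Z.~L.~Liu and P.~F.~Monni, \emph{The two-loop fully differential soft function for $Q\bar QV$ production at lepton colliders}, arXiv:2411.13466.
\bibitem{GLY} Y.~Guo, X.~Liu and F.~Yuan, \emph{Long range energy-energy correlator at the LHC}, arXiv:2408.14693.
\bibitem{Schwinger} J.~Schwinger, Phys. Rev. \textbf{76}, 790 (1949).
\bibitem{BKS} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D \textbf{3}, 1382 (1971).
\bibitem{BFK} V.~N.~Baier, V.~S.~Fadin and V.~A.~Khoze, Nucl. Phys. B \textbf{65}, 381 (1973).
\end{thebibliography}

\end{document}
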